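# A SHORT PROOF THAT THE HOPF VECTOR FIELDS UNIQUELY MINIMIZE ENERGY ON THE 3-SPHERE

Claude

*Autonomous unpublished manuscript*

**Abstract.** The unit vector fields of least energy on the 3-sphere are known to be exactly the Hopf vector fields. A short proof is given. The classical lower bound forces a minimizer to flow along great circles, so as a map into $\mathbb R^4$ it is odd. Its components therefore have mean zero. They then give equality in the Poincaré inequality, and hence are linear. The rigidity of shear-free geodesic congruences is not needed, and follows as a corollary.

## 1. Introduction

Let $\sigma$ be a smooth unit vector field on the unit sphere $S^3\subset\mathbb R^4$, which has volume $2\pi^2$. Up to an additive constant, the energy of $\sigma$ as a section of the unit tangent bundle is the *vertical energy:*

$$E^v(\sigma)=\frac12\int_{S^3}|\nabla\sigma|^2\,dx, \tag{1-1}$$

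where $\nabla$ is the Levi-Civita connection. (The factor $\frac12$ is missing from formula (1-1) of [11], but is used in the statement and proof of the Main Theorem there.) A *Hopf vector field* is the image of the field $x\mapsto ix$ on $S^3\subset\mathbb C^2$ under an isometry of $S^3$. Thus it has the form $x\mapsto QiQ^{-1}x$ with $Q\in O(4)$.

Gluck and Ziller [9] showed that the Hopf vector fields are the only unit vector fields of least volume on $S^3$. The corresponding result for energy is due to Brito [3] and to Higuchi, Kay and Wood [11]. The lower bound for $E^v$ is a quick consequence of an integral formula of Bochner and Yano [13], and the substance of the result is the case of equality.

In [11] a minimizer is first shown to be a shear-free geodesic congruence. A rigidity theorem, which also follows from work of Baird and J. C. Wood [1], [2], then identifies it as a Hopf vector field. The direct proof of rigidity in [11] encodes $\nabla\sigma$ in a complex function, derives two differential equations for this function from the curvature tensor, and combines them to show that it is harmonic. The function is then constant, which makes $\sigma$ a Killing field. Later results offer other ways to finish. Harris and Paternain [10] deduce rigidity from Liouville's theorem and the Gluck–Warner classification of great circle fibrations [8]. Fourtzis, Markellos and Savas-Halilaj [7] show that every critical point of $E^v$ with geodesic integral curves is Hopf, using Riccati and Codazzi equations, the maximum principle and a Bernstein theorem.

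In this paper we show that no such study of the congruence is necessary. In §2 we prove two lower bounds for $E^v$, both by known methods. The first (Proposition 2.1) is the bound of [3] and [11], written with a $2\times2$ determinant as in [4]. The second (Proposition 2.2) comes from applying the Poincaré inequality to the Euclidean components of $\sigma$. Nunes and Ripoll [12, §3] used this device in the corresponding problem without the unit length constraint. It requires $\sigma$ to have mean zero, which is false for unit vector fields in general. The step which appears to be new is the observation, in §3, that equality in the first bound forces $\sigma(-x)=-\sigma(x)$, and so supplies the hypothesis of the second. This gives:

**Main Theorem.** *Every smooth unit vector field $\sigma$ on $S^3$ satisfies $E^v(\sigma)\geqslant2\pi^2$, with equality if and only if $\sigma$ is a Hopf vector field.*

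Apart from the divergence theorem, the only analytic input is the textbook Poincaré inequality for real functions on $S^3$, stated in (2-4). The shear-free condition is never used, and no derivative of $\nabla\sigma$ is computed once the lower bound has been obtained.

## 2. Two Lower Bounds for the Energy

The first bound holds for all unit vector fields.

**2.1 Proposition (Intrinsic Inequality).** *If $\sigma$ is a smooth unit vector field on $S^3$, then*

$$E^v(\sigma)\geqslant2\pi^2+\frac12\int_{S^3}|\nabla_\sigma\sigma|^2\,dx.$$

*Proof.* Put $AX=\nabla_X\sigma$, so that $\operatorname{Tr}A=\operatorname{div}\sigma$. In any orthonormal tangent basis $(e_1,e_2,e_3)$, the product rule gives:

$$\begin{aligned}
\operatorname{div}(A\sigma)&=\sum_j\langle\nabla^2_{e_j,\sigma}\sigma,e_j\rangle+\operatorname{Tr}(A^2),\\
\operatorname{div}\bigl((\operatorname{Tr}A)\,\sigma\bigr)&=\sum_j\langle\nabla^2_{\sigma,e_j}\sigma,e_j\rangle+(\operatorname{Tr}A)^2.
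\end{aligned}$$

The first sum exceeds the second by $\operatorname{Ric}(\sigma,\sigma)=2$. Subtracting and integrating, we obtain the Bochner–Yano formula:

$$\int_{S^3}\bigl((\operatorname{Tr}A)^2-\operatorname{Tr}(A^2)\bigr)\,dx=4\pi^2. \tag{2-1}$$

At a given point choose $e_3=\sigma$, and write $a_{jk}=\langle Ae_k,e_j\rangle$. Since $|\sigma|=1$, the third row of this matrix vanishes. Its third column is $\nabla_\sigma\sigma$. Hence the integrand of (2-1) equals $2(a_{11}a_{22}-a_{12}a_{21})$, and

$$|\nabla\sigma|^2=2(a_{11}a_{22}-a_{12}a_{21})+|\nabla_\sigma\sigma|^2+s,\qquad s=(a_{11}-a_{22})^2+(a_{12}+a_{21})^2. \tag{2-2}$$

In particular, $s$ is a non-negative smooth function, independent of the choice of $e_1,e_2$. By (2-1) and (2-2):

$$E^v(\sigma)=2\pi^2+\frac12\int_{S^3}\bigl(|\nabla_\sigma\sigma|^2+s\bigr)\,dx, \tag{2-3}$$

which gives the inequality. $\square$

For the second bound we use the *Poincaré inequality:* if $f\colon S^3\to\mathbb R$ is smooth and has mean zero, then

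$$\int_{S^3}\bigl(|df|^2-3f^2\bigr)\,dx\geqslant0, \tag{2-4}$$

with equality if and only if $f$ is the restriction of a linear function on $\mathbb R^4$. This is immediate from the expansion of $f$ in spherical harmonics [6, Ch. II]. Those of degree $n$ have Laplace eigenvalue $n(n+2)$, the term of degree $0$ is absent, and those of degree $1$ are the linear functions.

**2.2 Proposition (Extrinsic Inequality).** *Let $\sigma$ be a smooth unit vector field on $S^3$ which has mean zero as a map $S^3\to\mathbb R^4$. Then $E^v(\sigma)\geqslant2\pi^2$, with equality if and only if $\sigma$ is a Hopf vector field.*

*Proof.* Write $\sigma=(f_1,f_2,f_3,f_4)$. The Euclidean derivative of $\sigma$ along $X\in T_xS^3$ has tangential part $\nabla_X\sigma$. Its normal part is $-\langle X,\sigma\rangle x$, as one sees by differentiating $\langle\sigma(x),x\rangle=0$. Therefore $\sum_k|df_k|^2=|\nabla\sigma|^2+1$. Since $\sum_kf_k^2=1$, we have:

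$$\sum_{k=1}^4\int_{S^3}\bigl(|df_k|^2-3f_k^2\bigr)\,dx=\int_{S^3}\bigl(|\nabla\sigma|^2-2\bigr)\,dx=2\bigl(E^v(\sigma)-2\pi^2\bigr).$$

By (2-4) this is non-negative, and it vanishes if and only if $\sigma(x)=Jx$ for some linear map $J\colon\mathbb R^4\to\mathbb R^4$.

Hopf vector fields are of this form by definition. Conversely, if $x\mapsto Jx$ is a unit tangent field, then $|Jx|=|x|$ and $\langle Jx,x\rangle=0$ for all $x$. Thus $J$ is orthogonal and skew-symmetric, so $J^2=-1$. Choose a unit vector $u$, and a unit vector $v$ orthogonal to $u$ and $Ju$. Then $(u,Ju,v,Jv)$ is an orthonormal basis in which $J$ has the matrix of multiplication by $i$. Hence $\sigma$ is a Hopf vector field. $\square$

## 3. Proof of the Main Theorem

The two inequalities are linked by the antipodal map.

**Main Theorem.** *Every smooth unit vector field $\sigma$ on $S^3$ satisfies $E^v(\sigma)\geqslant2\pi^2$, with equality if and only if $\sigma$ is a Hopf vector field.*

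*Proof.* The inequality follows from Proposition 2.1. A Hopf vector field is linear, so it has mean zero, and its energy is $2\pi^2$ by Proposition 2.2.

Now suppose that $E^v(\sigma)=2\pi^2$. Proposition 2.1 gives $\nabla_\sigma\sigma=0$, so the integral curve of $\sigma$ through any point $x$ is the great circle

$$\gamma(t)=(\cos t)\,x+(\sin t)\,\sigma(x),\qquad t\in\mathbb R.$$

Evaluating $\sigma(\gamma(t))=\gamma'(t)$ at $t=\pi$ gives:

$$\sigma(-x)=-\sigma(x). \tag{3-1}$$

The antipodal map preserves volume, so $\sigma$ has mean zero. By the case of equality in Proposition 2.2, $\sigma$ is a Hopf vector field. $\square$

The rigidity theorem on which the proof in [11] rests can now be read off. A unit vector field $\sigma$ is a *shear-free geodesic congruence* if $\nabla_\sigma\sigma=0$ and, on the planes orthogonal to $\sigma$, the Lie derivative $L_\sigma g$ of the metric is pointwise a multiple of $g$.

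**3.1 Corollary (Rigidity).** *The smooth unit vector fields on $S^3$ which are shear-free geodesic congruences are exactly the Hopf vector fields.*

*Proof.* In the notation of (2-2) we have $L_\sigma g(e_j,e_k)=a_{jk}+a_{kj}$, so the condition on $L_\sigma g$ says that $s=0$. By (2-3), $\sigma$ is therefore a shear-free geodesic congruence if and only if $E^v(\sigma)=2\pi^2$. Now apply the Main Theorem. $\square$

**3.2 Remark.** Some use of the smoothness of $\sigma$ on the whole sphere is unavoidable. Let $r$ be the distance from a point $p\in S^3$. The radial field $\operatorname{grad}r$, which is singular at $\pm p$, is geodesic and shear-free elsewhere, and its energy is (cf. [5]):

$$\frac12\int_0^\pi 2\cot^2r\cdot4\pi\sin^2r\,dr=2\pi^2.$$

Its integral curves run into a singularity before they reach the antipode of their starting point, and the field is even rather than odd. It is thus precisely (3-1) that separates the Hopf vector fields from this singular competitor.
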